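\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\h}{\mathbf h}
\newcommand{\n}{\mathbf n}
\newcommand{\om}{\boldsymbol\omega}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\mathfrak S}

\begin{document}

\title[Almost all prime $k$-tuples]{The Error Term and the Poisson Law for Almost All Prime $k$-Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the mean square of the error in the Hardy--Littlewood prime $k$-tuple conjecture, a Poisson law for almost all admissible $k$-tuples, and a central limit theorem. The results are unconditional for long tuples, and on the Generalized Riemann Hypothesis they hold in short intervals for every fixed $k\ge7$.
\end{abstract}

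\maketitle

\section{Introduction and statement of results}

In 1922 Hardy and Littlewood \cite{HL} predicted how often a given pattern of integers can be translated into the primes. For $\h=(h_1,\dots,h_k)$, let $\nu_p(\h)$ be the number of classes modulo $p$ that the $h_i$ occupy, and put
\begin{equation}
X_p(\h)=\Big(1-\frac{\nu_p(\h)}p\Big)\Big(1-\frac1p\Big)^{-k},\qquad \Sg(\h)=\prod_pX_p(\h).
\end{equation}
A tuple of distinct integers is admissible if $\Sg(\h)\ne0$. Call $n$ a \emph{prime translate} of $\h$ if every $n+h_i$ is prime. Let $\vartheta(n)=\log n$ if $n$ is prime, and $\vartheta(n)=0$ otherwise. The prediction for admissible $\h$ is
\begin{equation}\label{HLconj}
\vartheta(T;\h):=\sum_{n\le T}\vartheta(n+h_1)\cdots\vartheta(n+h_k)\sim\Sg(\h)T.
\end{equation}
For fixed $k$ this is known on average over $\h$; see \cite{Balog,KPP,MRT}.

It is believed, beyond \eqref{HLconj}, that prime translates behave like independent rare events. The error should then have square-root size, and the number of translates in a short interval should have a Poisson or normal distribution.

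For pairs $(0,d)$, with $d$ and the primes at most $N$, the mean square of the error over $d$ is conjectured to have order $N(\log N)^2$ \cite{CHHL}. Montgomery and Vaughan \cite{MV} proved the corresponding $\Omega$-result for the Goldbach problem. The method of Hardy and Littlewood gives the upper bound $N^{3/2+\epsilon}$ on the Generalized Riemann Hypothesis (GRH); see \cite{LiLiu} for recent unconditional work. This mean square leads to the tail of the singular series for pairs,
\begin{equation}
\widetilde\Sg_y(d)=\sum_{q>y}\frac{\mu(q)^2}{\phi(q)^2}c_q(d),
\end{equation}
where $c_q$ is the Ramanujan sum. Goldston, Ziegler Hunts and Ngotiaoco \cite{GZN} evaluated the mean square of the tail.

The Poisson law for primes was derived by Gallagher \cite{Gal76}, its analogue for tuples by Kowalski \cite{Kow}, and the normal law for primes by Montgomery and Soundararajan \cite{MS}. All three assume uniform versions of \eqref{HLconj}. Kravitz, Woo and Xu \cite{KWX} obtained unconditional laws for polynomials all of whose coefficients are random.

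We prove all three statements for translates of tuples without assuming any case of \eqref{HLconj}. Let $L=\log N$ and $I=\{N+1,\dots,2N\}$. Let $\mathcal H_k$ be the set of $\h\in I^k$ with distinct entries, and $\mathcal A_k$ the set of admissible $\h\in\mathcal H_k$. The first result evaluates the mean square of the error itself.

\begin{theorem}
We have, for $k\ge2$ and $L^k\le T\le N$,
\begin{equation}\label{thm1}
\frac1{N^k}\sum_{\h\in\mathcal H_k}\big(\vartheta(T;\h)-\Sg(\h)T\big)^2=TL^k\Big(1+O\Big(\frac kL\Big)\Big)+O_\epsilon\big(TN^{3/4+\epsilon}\big).
\end{equation}
On GRH the last error term can be replaced by $O_\epsilon(T^{3/2+\epsilon}L^3)$.
\end{theorem}

Since each translate has weight about $L^k$, the main term represents exact square-root cancellation. For fixed $\delta>0$ it dominates when $k\ge(\frac34+\delta)L/\log L$. On GRH it dominates when $T\le L^{(2-\delta)(k-3)}$, which for small $\delta$ is a nonempty range for every $k\ge7$.

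\begin{corollary}
Fix $\delta,\epsilon>0$. If $2\le k\le(1-\delta)L/\log L$, then all but a proportion $O(N^{-\epsilon})$ of the $\h\in\mathcal A_k$ satisfy
\begin{equation}\label{cor}
\vartheta(N;\h)=\Sg(\h)N\Big(1+O\big(N^{\epsilon-1/8}+N^\epsilon(L^k/N)^{1/2}\big)\Big).
\end{equation}
This range of $k$ is best possible: if $(1+\delta)L/\log L\le k\le2L/\log L$, then $\vartheta(N;\h)=0$ for almost all $\h\in\mathcal A_k$.
\end{corollary}

For the limit laws we fix $\delta>0$ and suppose that $k=k(N)$ satisfies
\begin{equation}\label{range}
\begin{gathered}
\Big(\frac34+\delta\Big)\frac L{\log L}\le k\le(1-\delta)\frac L{\log L},\\
\text{or that GRH holds and}\quad 7\le k\le(1-\delta)\frac L{\log L}.
\end{gathered}
\end{equation}
The main result is that almost every individual tuple obeys Gallagher's law.

\begin{theorem}
Assume \eqref{range}, and fix $\lambda>0$ and an integer $j\ge0$. For almost all $\h\in\mathcal A_k$, the number of integers $0\le x<N$ for which $(x,\,x+\lambda L^k/\Sg(\h)]$ contains exactly $j$ prime translates of $\h$ is
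\[
\Big(e^{-\lambda}\frac{\lambda^j}{j!}+o(1)\Big)N.
\]
\end{theorem}

Thus on GRH almost every admissible $7$-tuple has a prime translate in almost all intervals that exceed the mean gap by a factor tending to infinity, however slowly. The same statement for single primes is not known on GRH. In somewhat longer intervals the error is normally distributed.

\begin{theorem}
Assume \eqref{range}, and let $T=L^{k(1+o(1))}$ with $T/L^k\to\infty$. If $\h$ is chosen uniformly from $\mathcal A_k$, then
\[
\frac{\vartheta(T;\h)-\Sg(\h)T}{(\Sg(\h)TL^k)^{1/2}}
\]
converges in distribution to a standard normal variable.
\end{theorem}

The proofs exchange the roles of $n$ and $\h$. An $m$th moment for $k$-tuples becomes a $k$th moment for $m$-tuples, in which the $m$ shifts are averaged. Kowalski \cite{Kow} observed this symmetry for the singular series. We apply it to the primes and to a model for the singular series at the same time, so that every term except the diagonal cancels.

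The unconditional statements use the zero-free half-plane of the recent preprint \cite{OAI}. Any half-plane $\Re s>\Theta$ with $\frac78\le\Theta<1$ would give Theorems 1--3 with $2\Theta-1$ in place of $\frac34$.

These results fall short of the original problem for prime pairs. Theorem 1 gives no asymptotic formula when $k=2$, and Theorems 2 and 3 do not cover $k\le6$.

{\it Notation.} The numbers $N$ and $T$ are integers, $N$ is large, $p$ is a prime, and $e(\alpha)=e^{2\pi i\alpha}$. ``Almost all'' means all but a proportion $o(1)$. The positive constants $C$, $c$ and $\epsilon$ need not be the same at each occurrence, and implied constants may depend on $\epsilon$. Finite sets carry the uniform probability measure, and $\E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to it. A star restricts a sum to reduced residues.

\section{Lemmas}

From now on $k\ge2$ and $L^{k/2}\le T\le N$. Then $k\le2L/\log L$, and for every fixed $C$
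\begin{equation}\label{small}
(C\log L)^{Ck}=T^{o(1)}.
\end{equation}
We use this often without comment. Put
\[
y=T^{1/4},\qquad P=\prod_{p\le y}p,\qquad \Sg(\h;w)=\prod_{p\le w}X_p(\h).
\]

\begin{lemma}
From $X$ consecutive integers remove $\nu_p\le m$ residue classes modulo each $p\le X^{1/2}$. The number that remain is $\ll_m X\prod_{p\le X^{1/2}}(1-\nu_p/p)$.
\end{lemma}

\noindent This is the upper bound sieve; see Theorem 2.2 of \cite{HR}.

\begin{lemma}
Let $\h$ consist of $j\le L$ distinct integers in $[1,2N]$. The product of $X_p(\h)$ over any set of primes is at most $(C\log L)^j$. If these primes all exceed $w\ge2j$, the product is $\exp(O(j^2L/w))$. If $\h$ is admissible and $w\ge 2j$, then $\Sg(\h;w)\gg1$.
\end{lemma}

\begin{proof}
We have $X_p\le(1-1/p)^{\nu_p-j}$, and $X_p\ge\exp(-j^2/p^2)$ for $p>2j$. Counting the prime factors of the differences $h_a-h_b$ gives $\sum_p(j-\nu_p)\ll j^2L$. This proves the second assertion. The first follows by taking $w=L^3$ and using Mertens' theorem for $p\le L^3$. In the admissible case $X_p\ge p^{-1}(1-1/p)^{-j}$ for $p\le 2j$, so $\Sg(\h;w)\ge(c\log2j)^j\gg1$.
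\end{proof}

For $j\le k$, treating the cases $y\ge k^2L$ and $y<k^2L$ separately, we deduce
\begin{equation}\label{trunc}
\Sg(\h)-\Sg(\h;y)\ll T^\epsilon L/y.
\end{equation}

We need two approximations to the primes. For $R\ge1$ let
\[
\lambda_R(n)=\sum_{q\le R}\frac{\mu(q)}{\phi(q)}c_q(n),\qquad
\Lambda_P(n)=\sum_{q\mid P}\frac{\mu(q)}{\phi(q)}c_q(n)=\frac P{\phi(P)}1_{(n,P)=1}.
\]
The first was used by Heath-Brown \cite{HB}. It has period $P$ if $R\le y$. The second satisfies, for every $\h$,
\begin{equation}\label{model}
\Sg(\h;y)=\E_{x\in\Z/P}\,\Lambda_P(x+h_1)\cdots\Lambda_P(x+h_k).
\end{equation}

\begin{lemma}
Fix $m$. The sum of $\prod_{a\le m}\lambda_R(n+n_a)$ over $X$ consecutive terms $n$ of an arithmetic progression equals $X$ times its mean value on that progression, with an error $O(R^{m+\epsilon})$. The mean value of $\lambda_R(n)\lambda_R(n+d)$ on $\Z$ is $\sum_{q\le R}\mu(q)^2c_q(d)/\phi(q)^2\ll\log 2R$.
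\end{lemma}

\begin{proof}
Since $c_q(n)=\sum_{d\mid(q,n)}d\mu(q/d)$, we have $\lambda_R(n)=\sum_{d\mid n,\,d\le R}a_d$ with $a_d\ll R^\epsilon$. Multiply out and count each congruence class with an error $O(1)$. The second assertion is the orthogonality of Ramanujan sums.
\end{proof}

\begin{lemma}[Goldston, Ziegler Hunts, Ngotiaoco]
We have $\sum_{d\le T}\widetilde\Sg_R(d)^2\ll T/R^2$ for $1\le R\le T^{1/2}$.
\end{lemma}

\noindent This is contained in Corollary 1 of \cite{GZN}.

\begin{lemma}
No Dirichlet $L$-function vanishes in $\Re s>7/8$. For $\frac12\le\sigma\le1$ and $U\ge2$, the $L$-functions modulo $q$ have in total $\ll(qU)^{3(1-\sigma)}(\log qU)^{14}$ zeros with $\Re s\ge\sigma$ and $|\Im s|\le U$.
\end{lemma}

\noindent The first statement is the main theorem of \cite{OAI}. The second follows from Theorem 12.1 of \cite{Mont}.

\begin{lemma}[Prachar]
Assume GRH. For $1\le t\le X$ and $q\le X$,
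\[
\sideset{}{^*}\sum_{b\bmod q}\int_X^{2X}\Big(\psi(x+t;q,b)-\psi(x;q,b)-\frac t{\phi(q)}\Big)^2dx\ll tX(\log 2X)^2.
\]
\end{lemma}

\noindent This is due to Prachar \cite{Prachar}; see also the introduction of \cite{GY}.

\section{A bilinear form}

This section contains all our use of the zeros of $L$-functions. The methods are standard, and the argument on GRH follows \cite{KPP}. Fix $\epsilon_0>0$ and put
\[
\Delta=N^{3/4+\epsilon_0}/T,\qquad\text{or}\qquad \Delta=L^2T^{-1/2}\quad\text{if GRH is assumed}.
\]
In both cases $\Delta\gg L^2/y^2$. A \emph{window} is a set $\{x+1,\dots,x+T\}$ with $0\le x\le N$. A \emph{range} is either a window or $\Z/P$.

\begin{theorem}
Let $\Omega$ be a range, and let $H$ be $I$ or $\Z/P$. Let $u=\vartheta$ if $\Omega$ is a window and $H=I$, and let $u=\Lambda_P$ otherwise. Then for $1\le R\le y$ and all functions $v$ on $\Omega$ and $w$ on $H$,
\[
\big|\E_{\omega\in\Omega}\E_{h\in H}\,v(\omega)w(h)(u-\lambda_R)(\omega+h)\big|^2\ll T^\epsilon(\Delta+R^{-2})\|v\|^2\|w\|^2.
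\]
\end{theorem}

\begin{proof}
Suppose first that $u=\Lambda_P$. If both sets are $\Z/P$, the result is Parseval's identity. Otherwise one set consists of $X\in\{T,N\}$ consecutive integers. Call the function on it $v$, and put $\hat v(\alpha)=\E_n v(n)e(n\alpha)$. By Cauchy's inequality and Parseval's identity, the left side is at most
\[
\|w\|^2\sum_{q\mid P,\ q>R}\frac1{\phi(q)^2}\sideset{}{^*}\sum_{a\bmod q}|\hat v(a/q)|^2.
\]
By the large sieve on dyadic blocks, the terms $q\le X$ of the sum give $\ll T^\epsilon(R^{-2}+L/X)\|v\|^2$. For $q>X$ the inner sum is at most $q\|v\|^2/X$, and $\sum_{q\mid P}q/\phi(q)^2\ll L$. This settles the case $u=\Lambda_P$.

Now let $u=\vartheta$. The left side is trivially $\ll L\|v\|^2\|w\|^2$, so in the unconditional case we may assume $T\ge N^{3/4}$. Put $R_0=N^{1/4}$ in that case, and $R_0=y$ on GRH. Since $R_0^2\le T$, the large sieve in each variable shows that the bilinear form with kernel $\lambda_{R_0}-\lambda_R$ is $\ll R^{\epsilon-1}\|v\|\|w\|$. It therefore suffices to treat $\vartheta-\lambda_{R_0}$.

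Fix a smooth function $\eta$ supported on $[\frac12,5]$ and equal to $1$ on $[1,4]$. Let
\begin{gather*}
S(\alpha)=\sum_n\vartheta(n)\eta(n/N)e(n\alpha),\qquad G(\beta)=\sum_n\eta(n/N)e(n\beta),\\
F(\alpha)=S(\alpha)-\sum_{q\le R_0}\frac{\mu(q)}{\phi(q)}\sideset{}{^*}\sum_{a\bmod q}G(\alpha-a/q).
\end{gather*}
We have $G(\beta)\ll_A N(1+N|\beta|)^{-A}$ for $|\beta|\le\frac12$. By Parseval's identity, the square of the bilinear form is at most $\|w\|^2N^{-1}\int_0^1|F(\alpha)\hat v(-\alpha)|^2d\alpha$. Divide the circle into $T$ equal arcs. By the large sieve, the maxima of $|\hat v|^2$ on them have sum $\ll\|v\|^2$. Hence it is enough to prove, for every $\alpha_0$, that
\begin{equation}\label{local}
\int_{|\alpha-\alpha_0|\le1/T}|F(\alpha)|^2d\alpha\ll NT^\epsilon\Delta.
\end{equation}

In the unconditional case we show that $F(\alpha)\ll N^{7/8+\epsilon}$, which implies \eqref{local}. In the definition of $F$, the fractions other than the one nearest to $\alpha$ contribute $O(1)$. Suppose that no $a/q$ with $q\le N^{1/4}$ has $|q\alpha-a|\le N^{-3/4}$. Then the nearest fraction contributes $O(N^{3/4+\epsilon})$. Dirichlet's theorem gives an approximation with $N^{1/4}<q\le N^{3/4}$, and Vinogradov's estimate \cite[Chapter 25]{Dav} gives
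\[
S(\alpha)\ll\big(Nq^{-1/2}+N^{4/5}+(Nq)^{1/2}\big)L^4\ll N^{7/8}L^4.
\]
Otherwise $\alpha=a/q+\beta$ with $q\le N^{1/4}$ and $qU\le2N^{1/4}$, where $U=1+N|\beta|$. The first and second derivative tests, with integration by parts for large $|t|$, give
\[
\int\eta(x/N)e(\beta x)x^{\sigma+it-1}dx\ll N^\sigma U^{-1/2}(1+|t|/U)^{-10}\qquad(|\sigma|\le1).
\]
Expand $e(an/q)$ in characters, bound the Gauss sums by $q^{1/2}$, and apply the explicit formula. By Lemma 5,
\[
S(\alpha)-\frac{\mu(q)}{\phi(q)}G(\beta)\ll N^{1/2+\epsilon}+\frac{N^\epsilon}{(qU)^{1/2}}\max_{\frac12\le\sigma\le\frac78}(qU)^{3(1-\sigma)}N^\sigma\ll N^{7/8+\epsilon},
\]
since $(qU)^3\le N$ and so the maximum is at $\sigma=\frac78$.

On GRH, choose a reduced fraction with $q\le T^{1/2}$ and $|q\alpha_0-a|\le T^{-1/2}$. On the arc in \eqref{local} we have $\alpha=a/q+\beta$ with $|\beta|\le\xi=2/(qT^{1/2})$. Every other fraction with denominator at most $y$ is at distance $\ge\frac12T^{-3/4}$ from $\alpha$, so these fractions contribute $O(1)$. If $q>y$, the square of $G(\beta)/\phi(q)$ has integral $\ll NT^\epsilon/y^2$. By Parseval's identity, inserting prime powers costs $O(N^{1/2}L^2)$. We may thus replace $F$ by
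\[
\sum_na_n\eta(n/N)e(n\beta),\qquad a_n=\Lambda(n)1_{(n,q)=1}e(an/q)-\frac{\mu(q)}{\phi(q)}.
\]
Put $t_0=1/(2\xi)\le N/4$. Splitting into classes modulo $q$ and using Cauchy's inequality and Lemma 6, we get
\[
\int_{N/4}^{5N}\Big|\sum_{x<n\le x+t}a_n\Big|^2dx\ll qt_0NL^2\qquad(0\le t\le t_0),
\]
the case $t<1$ being trivial. Partial summation gives the same bound with the weight $\eta(n/N)$ inserted. By Gallagher's lemma \cite[Lemma 1]{Gal70}, the integral over $|\beta|\le\xi$ is $\ll\xi^2qt_0NL^2\ll NL^2T^{-1/2}$. This proves \eqref{local}.
\end{proof}

\section{Proof of Theorem 1}

Let $\Omega_1=\{1,\dots,T\}$ and $\Omega_2=\Z/P$, with probability measures $\tau_1$ and $\tau_2$. On their disjoint union put $\tau=\tau_1-\tau_2$ and $|\tau|=\tau_1+\tau_2$. For $h\in I$, let $u_\omega(h)=\vartheta(\omega+h)$ if $\omega$ lies in a window, and $u_\omega(h)=\Lambda_P(\omega+h)$ if $\omega\in\Z/P$. By \eqref{model},
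\[
D(\h):=\frac{\vartheta(T;\h)}T-\Sg(\h;y)=\int u_\omega(h_1)\cdots u_\omega(h_k)\,d\tau(\omega),
\]
and therefore
\begin{equation}\label{kernel}
\E_{\h\in I^k}D(\h)^2=\iint K^k\,d\tau\,d\tau,\qquad K=\langle u_\omega,u_{\omega'}\rangle.
\end{equation}
On the diagonal of $\Omega_1\times\Omega_1$ the prime number theorem gives $K=L+O(1)$. Write $\iint'$ for an integral with this diagonal removed.

Put $s(d)=\Sg((0,d);y)$, $s=s(\omega-\omega')$ and $M=\max(K,s)$. By Taylor's theorem,
\begin{equation}\label{taylor}
\E_{\h\in I^k}D(\h)^2=\frac{L^k}T\Big(1+O\Big(\frac kL\Big)\Big)+(1-k)S_1+kS_2+O(k^2S_3),
\end{equation}
where
\begin{gather*}
S_1=\iint's^k\,d\tau\,d\tau,\qquad S_2=\iint's^{k-1}K\,d\tau\,d\tau,\\
S_3=\iint'M^{k-2}(K-s)^2\,d|\tau|\,d|\tau|.
\end{gather*}

For $j\ge1$ let $A_p=(1-1/p)^{-j}$ and $B_p=(1-(p-1)^{-2})^j$. Then
\[
s(d)^j=\sum_{r\mid(d,P)}\gamma_j(r),\qquad \gamma_j(r)=\prod_{p\mid r}(A_p-B_p)\prod_{p\mid P/r}B_p\ge0.
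\]
The factor $B_p+(A_p-B_p)p^{-\epsilon}$ is at most $A_p$, and for $p>j$ it is at most $1+O(jp^{-1-\epsilon})$. Hence
\begin{equation}\label{gamma}
\sum_{r\mid P}\gamma_j(r)r^{-\epsilon}\le(C_\epsilon\log2j)^j.
\end{equation}
In particular $\E_{d\in\Z/P}\,s(d)^j\le(C\log2j)^j$. Finally, write $u_\omega=\ell_\omega+f_\omega$ with $\ell_\omega(h)=\lambda_y(\omega+h)$.

We first bound $S_2$. For $r\mid P$ with $r\le T$,
\[
\iint_{\omega\equiv\omega'\,(r)}K\,d\tau\,d\tau=\sum_{a\bmod r}\Big\|\int_{\omega\equiv a\,(r)}u_\omega\,d\tau\Big\|^2.
\]
By Theorem 4, the integral of $f_\omega$ here has squared norm $\ll T^\epsilon\Delta/r$. By Lemma 3, the integral of $\ell_\omega$ is $O(y^{1+\epsilon}/T)$ pointwise, because the main terms from $\tau_1$ and $\tau_2$ cancel. The sum over $a$ is thus $\ll T^\epsilon\Delta$. Removing the diagonal changes it by $O(L/T)$.

For $r>T$, the pairs off the diagonal with $\omega\equiv\omega'\pmod r$ have measure at most $3/r$, and $K\ll L^2$. So by \eqref{gamma},
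\[
S_2\ll T^\epsilon\Delta\sum_{r\le T}\gamma_{k-1}(r)+L^2\sum_{r>T}\frac{\gamma_{k-1}(r)}r\ll T^\epsilon\Delta.
\]
The same argument with $u_\omega$ replaced by $1$ gives $S_1\ll T^\epsilon\Delta$.

For $S_3$ we use
\[
K-s=\langle f_\omega,u_{\omega'}\rangle+\langle\ell_\omega,f_{\omega'}\rangle+\big(\langle\ell_\omega,\ell_{\omega'}\rangle-s\big).
\]
Since $\|u_\omega\|^2$ and $\|\ell_\omega\|^2$ are $O(L)$, Theorem 4 shows that the first two terms have mean square $\ll T^\epsilon L\Delta$. With $d=\omega-\omega'$, Lemma 3 shows that the third term is
\[
-\sum_{q\mid P,\ q>y}\frac{c_q(d)}{\phi(q)^2}+O(y^{2+\epsilon}/N).
\]
If $\omega$ or $\omega'$ lies in $\Omega_2$, then $d$ is uniform modulo $P$, and this sum has mean square at most $\sum_{q>y}\phi(q)^{-3}\ll y^{-2}$. If they are distinct elements of $\Omega_1$, the sum equals $\widetilde\Sg_y(d)+s(d)-\Sg((0,d))$, and Lemma 4 and \eqref{trunc} apply. Therefore
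\[
\iint'(K-s)^2\,d|\tau|\,d|\tau|\ll T^\epsilon L\Delta.
\]

By Lemmas 1 and 2, $M\ll\log L$ for distinct $\omega,\omega'\in\Omega_1$. If one of the two points lies in $\Omega_2$, Lemma 1 gives $M\ll s$. Take $j=k\lceil1+1/\epsilon\rceil$. The pairs of the latter kind with $s^k>T^\epsilon$ contribute to $S_3$ at most $C^kT^{-1}\E_d\,s(d)^j=T^{-1+o(1)}$. On all remaining pairs $M^{k-2}\ll T^{2\epsilon}$. We conclude that $S_3\ll T^\epsilon L\Delta$.

It remains to pass to $\mathcal H_k$ and to the full singular series. Since $u_\omega\ll L$, the tuples with a repeated entry contribute to \eqref{kernel}
\[
\ll\frac{k^2L^2}N\iint K^{k-1}\,d|\tau|\,d|\tau|\ll\frac{k^2L^2}N\Big(\frac{L^{k-1}}T+T^\epsilon\Big),
\]
which is negligible. By \eqref{trunc}, replacing $\Sg(\h;y)$ by $\Sg(\h)$ changes $D(\h)^2$ by $O(D(\h)^2/L+T^\epsilon L^3/y^2)$. So by \eqref{taylor}, the left side of \eqref{thm1} is
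\[
TL^k\big(1+O(k/L)\big)+O(T^{2+\epsilon}L\Delta),
\]
which proves Theorem 1.

For Corollary 1, note that $\gg N/\log2k$ elements of $I$ have no prime factor up to $k$. Any $k$ distinct such elements form an admissible tuple, so $|\mathcal A_k|\ge N^{k-o(1)}$. Also $\Sg(\h)\gg1$ on $\mathcal A_k$ by Lemma 2. Thus \eqref{cor} follows from Theorem 1 and Chebyshev's inequality. For the last assertion, at most $N(2N/L)^k\le N^{k-\delta+o(1)}$ tuples in $I^k$ have a prime translate in $[1,N]$.

\section{Starting the proof of Theorems 2 and 3}

From now on we assume \eqref{range} and $T=L^{k(1+o(1))}$, and we take $\epsilon_0=\delta/4$. Then $T\le N^{1-\delta/2}$ and
\begin{equation}\label{saving}
L\Delta+L/y\ll T^{-c}.
\end{equation}
On GRH this is where $k\ge7$ is needed, since there $L\Delta=T^{3/k-1/2+o(1)}$.

Let
\[
z=k(\log L)^{1/2},\qquad Q=\prod_{p\le z}p.
\]
Then $k/z\to0$, $Q=T^{o(1)}$ and $Q\mid P$. Admissibility depends only on the class $\mathbf b$ of $\h$ modulo $Q$. We fix an admissible class $\mathbf b$, and choose $h_1,\dots,h_k$ independently, with $h_i$ uniform on $\{h\in I:h\equiv b_i\pmod Q\}$. They are distinct with probability $1-O(k^2Q/N)$. It is therefore enough to prove both theorems for this distribution, uniformly in $\mathbf b$.

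Let $\mathcal N$ be the set of $\omega$ for which every $\omega+b_i$ is prime to $Q$, and let $\rho$ be its density. Put
\[
\sigma=\Sg(\h;z)=\rho\,(Q/\phi(Q))^k.
\]
This depends only on $\mathbf b$, and $1\ll\sigma\le L^{o(k)}$ by Lemma 2.

Fix $m\ge1$. Constants may now depend on $m$ and $\delta$. Let $\Omega_1,\dots,\Omega_m$ be any ranges. We write $\int$ for the integral over $\om\in\Omega_1\times\dots\times\Omega_m$, and $\int'$ for the part of it on which the coordinates taken from windows are distinct. With $u_\omega$ as in Section 4, define
\begin{equation}
W_i(\om)=\E\Big[\Big(\frac L{\log h_i}\Big)^m u_{\omega_1}(h_i)\cdots u_{\omega_m}(h_i)\Big].
\end{equation}
Both limit laws will follow from the next result.

\begin{theorem}
There is a number $\mathcal M_m\sim\sigma^m$, which does not depend on the choice of the ranges, such that
\[
\int'W_1\cdots W_k=\mathcal M_m+O(T^{-c}).
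\]
\end{theorem}

In Section 6 we replace each $W_i$ by a singular series for the $m$-tuple $\om$. In Section 7 we compute the moments of that series.

\section{The sums $W_i$}

Put $w_i=\E(L/\log h_i)^m=1+O(1/L)$ and
\[
W_i^*(\om)=\frac QP\sum_{\substack{h\bmod P\\ h\equiv b_i\,(Q)}}\prod_{a\le m}\Lambda_P(\omega_a+h).
\]

\begin{lemma}
We have $\int|W_i-w_iW_i^*|^2\ll T^{-c}$.
\end{lemma}

\begin{proof}
Let $R=\min(y,N^{1/(2m)})$. By \eqref{saving}, $L(\Delta+R^{-2})\ll T^{-c}$.

In $W_i$ we replace the factors $u_{\omega_a}(h)$ by $\lambda_R(\omega_a+h)$ one at a time. Each error is a weighted average over $h$ of a product $\prod_ag_a(\omega_a+h)$. Here one $g_a$ is a difference $u-\lambda_R$ as in Theorem 4, and each of the others is $\vartheta$, $\Lambda_P$ or $\lambda_R$. The mean square of this error over $\om$ is
\begin{equation}\label{holder}
\ll Q^2\,\E_{h,h'\in I}\prod_{a\le m}|K_a(h,h')|,\qquad K_a(h,h')=\E_{\omega\in\Omega_a}\,g_a(\omega+h)g_a(\omega+h').
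\end{equation}

When $g_a$ is the difference, apply Theorem 4 with $v(\omega)=g_a(\omega+h')$ and average over $h'$. Since $\E_{h'}\|v\|^2\ll L$, this gives
\[
\E|K_a|^2\ll T^\epsilon L(\Delta+R^{-2})\ll T^{-c}.
\]
When $g_a$ is $\Lambda_P$ we have $K_a\ll T^\epsilon$ trivially. When $g_a$ is $\lambda_R$ the same bound follows from Cauchy's inequality and Lemma 3. When $g_a=\vartheta$, we sort tuples by their number $j$ of distinct entries and use Lemmas 1 and 2:
\[
\E K_a^{2m}=\frac1{T^{2m}}\sum_{\n\in\Omega_a^{2m}}\Big(\E_{h\in I}\prod_{l\le 2m}\vartheta(n_l+h)\Big)^2\ll T^\epsilon\sum_{j\le2m}\Big(\frac{L^2}T\Big)^{2m-j}\ll T^\epsilon.
\]
By H\"older's inequality, \eqref{holder} is $O(T^{-c})$.

When all the factors have been replaced, Lemma 3 and partial summation show that what remains is
\[
w_i\,\frac QP\sum_{\substack{h\bmod P\\ h\equiv b_i\,(Q)}}\prod_{a\le m}\lambda_R(\omega_a+h)+O\Big(\frac{QR^{m+\epsilon}}N\Big).
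\]
Now replace each $\lambda_R$ by $\Lambda_P$. The errors are estimated as in \eqref{holder}, with $h,h'\in\Z/P$, using Theorem 4 with $H=\Z/P$.
\end{proof}

Both $\prod_iW_i$ and $\prod_iW_i^*$ vanish unless $\om\in\mathcal N^m$. For $\om\in\mathcal N^m$ all the $W_i^*$ have the common value
\begin{equation}\label{wstar}
W^*=\Big(\frac Q{\phi(Q)}\Big)^m\mathfrak T(\om),\qquad \mathfrak T(\om)=\prod_{z<p\le y}X_p(\om).
\end{equation}

Let $\n$ be the tuple of coordinates of $\om$ that come from windows, and suppose its entries are distinct. Apply Lemma 1 to the $X\sim N/Q$ values of $h_i$. We sift by $\om$ for $z<p\le y$, and by $\n$ for $y<p\le X^{1/2}$. As $y\ge L$, Mertens' theorem and Lemma 2 give
\begin{equation}\label{upper}
W_i\ll W^*\prod_{y<p\le X^{1/2}}X_p(\n)\ll W^*.
\end{equation}

\section{The moments of the singular series}

\begin{lemma}
For each integer $1\le r\le2k$ there is a number $\mathcal T_r=1+O(k/z)$, independent of the ranges, such that
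\[
\int'1_{\mathcal N^m}\,\mathfrak T^r=\rho^m\mathcal T_r+O(T^{-1/10}).
\]
\end{lemma}

\begin{proof}
Let $\mathcal T_r$ be the mean of $\mathfrak T^r$ over $(\Z/P)^m$. For $p>z$ we have $X_p(\om)^r=1+O(k/p)$. This improves to $1+O(k/p^2)$ when the $\omega_a$ are distinct modulo $p$, which fails for a proportion $O(1/p)$ of the residues. Hence $\mathcal T_r=1+O(k/z)$.

Suppose that $j$ of the ranges are windows, with variables $\n$. By the Chinese remainder theorem, integrating the other variables gives
\[
\rho^{m-j}1_{\mathcal N^j}(\n)\prod_{z<p\le y}F_p(\n),
\]
where $F_p$ depends only on $\nu_p(\n)$. Let $E_p=1+O(k/p^2)$ be its value when $\nu_p(\n)=j$, and write $F_p=E_p(1+\beta_p)$. Then $\beta_p\ll k/p$, and $\beta_p=0$ unless two of the $n_a$ are congruent modulo $p$. So the mean of $|\beta_p|$ modulo $p$ is $O(k/p^2)$. Expand
\[
\prod_{z<p\le y}(1+\beta_p)=\sum_{d\mid P/Q}\beta_d,\qquad \beta_d=\prod_{p\mid d}\beta_p.
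\]

For $d\le y$, the function $1_{\mathcal N^j}\beta_d$ is bounded by $1$ and has period $dQ$. Its integral therefore differs from its mean over a period by $O(dQ/T)$, even after the tuples with equal entries are removed. These errors total $O(T^{-1/2+\epsilon})$. The means over a period of the $|\beta_d|$ with $d>y$ have sum at most
\begin{equation}\label{rankin}
y^{-1/2}\prod_p\big(1+Ckp^{-3/2}\big)\le T^{-1/8+o(1)}.
\end{equation}

Finally, every $d>y$ dividing $P$ has a divisor in $(y,y^2]$, so
\[
\sum_{d>y}|\beta_d(\n)|\le\prod_{z<p\le y}\big(1+|\beta_p(\n)|\big)\sum_{y<d\le y^2}|\beta_d(\n)|.
\]
If the $n_a$ are distinct, the primes dividing their differences have reciprocal sum at most $\log\log L+O(1)$. The product is then $T^{o(1)}$ by \eqref{small}. Since $y^2\le T$, the integral of the last sum is at most a constant times \eqref{rankin}. This proves the lemma.
\end{proof}

We can now prove Theorem 5. By \eqref{upper}, on $\mathcal N^m$ and for distinct window coordinates,
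\[
\Big|\prod_iW_i-\prod_iw_iW_i^*\Big|\le(CW^*)^{k-1}\sum_{i\le k}|W_i-w_iW_i^*|.
\]
By Cauchy's inequality, Lemma 7, and Lemma 8 with $r=2k-2$, the integral of the right side over this set is $O(T^{-c})$. Now \eqref{wstar} and Lemma 8 with $r=k$ give Theorem 5, with
\[
\mathcal M_m=w_1\cdots w_k\,\sigma^m\mathcal T_k\sim\sigma^m.
\]

\section{Completion of the proofs of Theorems 2 and 3}

Take every range in Theorem 5 to be $\Z/P$. Since $\prod_i\log h_i\sim L^k$, the independence of the $h_i$ and \eqref{model} give $\E\,\Sg(\h;y)^m\sim\sigma^m$. The cases $m=1,2$ and \eqref{trunc} show that
\begin{equation}\label{conc}
\Sg(\h)/\sigma\to1\quad\text{in probability}.
\end{equation}
Let $Z(x)$ be the number of prime translates of $\h$ in $(x,x+T]$, and write $(Z)_m=Z(Z-1)\cdots(Z-m+1)$.

For Theorem 2 take $T=\lfloor\lambda L^k/\sigma\rfloor$, which is $L^{k(1+o(1))}$. Every prime that occurs has logarithm $L+O(1)$. So for any $m$ windows, the expected number of ways to choose distinct prime translates, one from each window, is
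\[
\big(1+O(k/L)\big)\frac{T^m}{L^{km}}\int'W_1\cdots W_k=\lambda^m+o(1).
\]
Thus $\E(Z(x))_m\to\lambda^m$ uniformly in $x$. Also $\E(Z(x))_m(Z(x'))_m\to\lambda^{2m}$ uniformly for $|x-x'|\ge T$. For the remaining $o(N^2)$ pairs $(x,x')$, this expectation is $O(1)$ by Cauchy's inequality. By Chebyshev's inequality,
\[
\frac1N\sum_{0\le x<N}(Z(x))_m\to\lambda^m\quad\text{in probability}
\]
for every fixed $m$.

These limits are the factorial moments of the Poisson distribution. By the Bonferroni inequalities, the proportion of $x$ with $Z(x)\le j$ tends in probability to $\sum_{l=0}^{j}e^{-\lambda}\lambda^l/l!$. This proportion is monotonic in the length of the interval. Applying the result with $\lambda\pm\epsilon$ and using \eqref{conc}, we may replace $T$ by $\lambda L^k/\Sg(\h)$. This proves Theorem 2.

For Theorem 3 put
\[
Z=Z(0),\qquad \lambda=\frac{\sigma T}{L^k},\qquad Y=\frac{T\,\Sg(\h;y)}{\log h_1\cdots\log h_k}.
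\]
Then $\lambda\to\infty$ and $\lambda=T^{o(1)}$. For $n\le T$ we have
\begin{equation}\label{logs}
\prod_i\log(n+h_i)=\big(1+O(N^{-\delta/3})\big)\prod_i\log h_i.
\end{equation}
Apply Theorem 5 with $j$ ranges equal to $\{1,\dots,T\}$ and $l$ ranges equal to $\Z/P$. This gives
\[
\E\,(Z)_jY^l=(T/L^k)^{j+l}\mathcal M_{j+l}+O(T^{-c}).
\]
The main term depends only on $j+l$. Hence
\begin{equation}\label{mixed}
\E\,(Z)_jY^l=\E\,Y^{j+l}+o(1),\qquad \E\,Y^m\sim\lambda^m.
\end{equation}

Write $(Z-Y)^m$ as a linear combination of the products $(Z)_jY^l$. Replacing each $(Z)_j$ by $Y^j$ turns it into the $m$th central moment of a Poisson variable with mean $Y$. That moment is a polynomial in $Y$ of degree at most $m/2$, with leading term $1\cdot3\cdots(m-1)Y^{m/2}$ when $m$ is even. By \eqref{mixed}, the moments of $(Z-Y)/\lambda^{1/2}$ tend to those of a standard normal variable, so it converges to one in distribution.

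Finally, \eqref{trunc}, \eqref{saving}, \eqref{conc} and \eqref{logs} show that, with probability $1-o(1)$,
\[
\frac{\vartheta(T;\h)-\Sg(\h)T}{(\Sg(\h)TL^k)^{1/2}}=(1+o(1))\frac{Z-Y}{\lambda^{1/2}}+o(1).
\]
This proves Theorem 3.

\end{document}
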